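\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\uparc}[3][]{\draw[#1] (#2,0)
  arc[start angle=180,end angle=0,radius={(#3-#2)/2}];}
\newcommand{\downarc}[3][]{\draw[#1] (#2,0)
  arc[start angle=180,end angle=360,radius={(#3-#2)/2}];}

\title{Monotone Arc Diagrams via Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chaplick, F\"orster, Hoffmann, and
Kaufmann that every planar graph on $n\ge 3$ vertices has a plane arc diagram with
at most $\lfloor 4n/5\rfloor-2$ biarcs, all of them monotone and crossing the spine
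in the same direction. The point is that an independent set can be drawn for free:
a triangulation on $n\ge4$ vertices with an independent set~$I$ needs at most
$n-|I|-3$ such biarcs. The Five Color Theorem then yields the stated bound, and the
Four Color Theorem improves it to $\lfloor 3n/4\rfloor-3$. The diagram is built
face by face, with a single insertion rule. The same construction recovers the
known bounds for Kleetopes and planar $3$-trees.
\end{abstract}

\section{Introduction}\label{sec:intro}

In an \emph{arc diagram} the vertices of a graph lie on a horizontal line, the
\emph{spine}, and the edges are composed of halfcircles with centers on that line.
The diagram is \emph{plane} if it has no edge crossings. An edge made of one
halfcircle is a \emph{proper arc}; it is a \emph{mountain} if it lies above the
spine and a \emph{pocket} if it lies below. An edge made of two halfcircles, one on
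each side, is a \emph{biarc}. A biarc is \emph{monotone} if it crosses the spine
between its endpoints, and a monotone biarc is \emph{down-up} if its left
halfcircle is the lower one.

Proper arcs suffice only for subgraphs of Hamiltonian planar graphs~\cite{BK},
whereas every planar graph can be drawn if monotone biarcs are allowed~\cite{DDLW}.
How many biarcs are needed for $n$ vertices? Cardinal, Hoffmann, Kusters, T\'oth,
and Wettstein~\cite{CHKTW} proved that $n-4$ down-up biarcs are enough and that
some graphs require $(n-8)/3$ biarcs, monotone or not. Chaplick, F\"orster,
Hoffmann, and Kaufmann~\cite{CFHK} lowered the leading constant of the upper bound.

\begin{theorem}[\cite{CFHK}]\label{thm:main}
Every planar graph on $n\ge 3$ vertices has a plane arc diagram with at most
$\lfloor 4n/5\rfloor-2$ biarcs, all of which are down-up.
\end{theorem}

Their proof inserts vertices along an adaptively chosen canonical ordering and uses
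fractional credits. Four types of vertices resist the basic insertion step. They
are handled by a long case analysis of the surrounding regions, with two mutually
recursive induction hypotheses. We obtain Theorem~\ref{thm:main} from the following
statement, whose proof needs none of this.

\begin{theorem}\label{thm:indep}
Let $G$ be a triangulation (maximal planar graph) on $n\ge4$ vertices, and let $I$
be an independent set of~$G$. Then $G$ has a plane arc diagram with at most
$n-|I|-3$ biarcs, all of which are down-up.
\end{theorem}

Apart from elementary facts about plane graphs, the only outside result that we use
for Theorem~\ref{thm:main} is Heawood's Five Color Theorem: every planar graph has
a proper vertex coloring with five colors~\cite[Section~5.1]{Diestel}. Since four
colors are in fact enough~\cite{AH,RSST}, we also get a better bound.

\begin{corollary}\label{cor:four}
Every planar graph on $n\ge4$ vertices has a plane arc diagram with at most
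$\lfloor 3n/4\rfloor-3$ biarcs, all of which are down-up.
\end{corollary}

\paragraph{Related work.}
The closest precursor of Theorem~\ref{thm:indep} is in~\cite{CFHK} itself. There
the $d$ vertices of degree three are removed from a triangulation and later put
back into faces that meet the spine, which gives the bound $n-d-4$. We extend this
idea to independent vertices of any degree. The words mountain and pocket and the
bookkeeping by credits also come from~\cite{CFHK}, and making room for a vertex by
bending a mountain into a biarc goes back to~\cite{DDLW,CHKTW}.

Giordano et al.~\cite{GLMSW} construct monotone diagrams of upward planar digraphs,
and Binucci et al.~\cite{BDDDMP} build upward book embeddings by adding one face at
a time. Our rule for choosing the next face is the analogue of the leftmost and
leftist canonical orderings of Kant~\cite{Kant} and of Badent, Brandes, and
Cornelsen~\cite{BBC}. The way we join a face to its vertices resembles the known
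$2$-page book embeddings of quadrangulations~\cite{FOP,FFNO}. No result of these
papers is used in our proofs.

\paragraph{Outline.}
Section~\ref{sec:overview} reduces the results above to one lemma and sets up the
algorithm. The lemma is proved in Sections~\ref{sec:order} and~\ref{sec:insert}.
Section~\ref{sec:classes}, which is not needed for Theorem~\ref{thm:main}, treats
Kleetopes and planar $3$-trees.

\section{Overview of the Algorithm}\label{sec:overview}

All graphs are simple. Recall that a plane graph on at least three vertices is
biconnected if and only if each face~$f$ is bounded by a cycle~$\partial f$. For
such a graph~$H$, let $H^+$ be the graph obtained by adding, for every face~$f$
including the outer one, a vertex~$v_f$ adjacent to all vertices of~$\partial f$.

\begin{lemma}\label{lem:main}
If $H$ is a biconnected plane graph on $m\ge3$ vertices, then $H^+$ has a plane arc
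diagram with at most $m-3$ biarcs, all of which are down-up.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:indep} and
Corollary~\ref{cor:four}, assuming Lemma~\ref{lem:main}]
Let $G$ and $I$ be as in Theorem~\ref{thm:indep}, embed $G$ in the plane, and put
$H=G-I$. Deleting a vertex $v\in I$ merges the triangles around~$v$ into one face,
bounded by a cycle through the neighbors of~$v$. None of these neighbors is in~$I$.
Hence every face of~$H$ is bounded by a cycle, and each vertex of~$I$ lies in a
face of its own. So $H$ is biconnected and $G$ is a subgraph of~$H^+$.
Lemma~\ref{lem:main} with $m=n-|I|$ gives Theorem~\ref{thm:indep}.

Theorem~\ref{thm:main} is trivial for $n=3$. For $n\ge4$, add edges to obtain a
triangulation, color it with five colors, and let $I$ be a largest color class.
Then $n-|I|-3\le\lfloor4n/5\rfloor-3$. With four colors we get
$\lfloor 3n/4\rfloor-3$ instead.
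\end{proof}

From now on, fix $H$ as in Lemma~\ref{lem:main} and an edge~$st$ of its outer face.
We process the inner faces in some order $f_1,\dots,f_r$. Let $H_i$ be the union
of~$st$ and $\partial f_1,\dots,\partial f_i$. Along with $H_i$ we keep a
path~$P_i$ from $s$ to~$t$, the \emph{contour}, which we read from left to right.
Initially, $H_0=P_0=st$.

An unprocessed inner face~$f$ is \emph{eligible} for~$H_i$ if $\partial f\cap H_i$
is a subpath of~$P_i$ with at least one edge. This subpath is the \emph{base}
of~$f$. The other path in~$\partial f$ between the ends of the base is the
\emph{ear} of~$f$. Distinct eligible faces have edge-disjoint bases, so they are
ordered from left to right. Our rule is:
\begin{quote}
Let $f_{i+1}$ be the leftmost face that is eligible for~$H_i$. Obtain $P_{i+1}$
from~$P_i$ by replacing the base of~$f_{i+1}$ with its ear.
\end{quote}
By induction, for $i\ge1$ the closures of $f_1,\dots,f_i$ form a disk bounded by
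the cycle $P_i+st$. The unprocessed faces lie outside this disk. As the two faces
at~$st$ are $f_1$ and the outer face, an unprocessed inner face meets~$H_i$ only
within~$P_i$. An ear that is a single edge is a \emph{chord}. We call an edge
\emph{leading} if it is~$st$ or the leftmost edge of an ear that is not a chord.

We also maintain a diagram~$D_i$ of~$H_i$ together with the vertices
$v_{f_1},\dots,v_{f_i}$ and their edges. The \emph{points} of a diagram are its
vertices and the places where biarcs cross the spine. A halfcircle \emph{spans} the
points strictly between its ends. Two halfcircles on the same side cross if and
only if their ends alternate, and then each spans an end of the other. Thus only
the order of the points matters, and there is always room for new points.

Every vertex of~$H$ other than $s$ and~$t$ supplies one \emph{credit} when it is
drawn. The vertices~$v_f$ supply nothing. We call $D_i$ \emph{valid} if it is
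plane, all its biarcs are down-up, and the following invariants hold.
\begin{enumerate}[label=(I\arabic*)]
\item\label{i:order} The vertices of~$P_i$ appear on the spine in their order
along~$P_i$. The leftmost point is~$s$ and the rightmost point is~$t$.
\item\label{i:proper} All edges of~$P_i$ are proper arcs, and its leading edges are
pockets.
\item\label{i:free} No upper halfcircle spans a vertex of~$P_i$. Every upper
halfcircle whose left end is a vertex of~$P_i$ is an edge of~$P_i$.
\item\label{i:credit} Every biarc and every non-leading edge of~$P_i$ holds a
credit of its own.
\end{enumerate}

\section{Choosing the next face}\label{sec:order}

We first verify the standard fact that the process does not get stuck.

\begin{lemma}\label{lem:exists}
As long as some inner face is unprocessed, some face is eligible.
\end{lemma}

\begin{proof}
The inner face at~$st$ is eligible for~$H_0$, so consider $H_i$ with $i\ge1$. Since
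$P_i+st$ is not yet the outer cycle of~$H$, some unprocessed inner face has an edge
on~$P_i$. For such a face~$f$, let $S(f)$ be the shortest subpath of~$P_i$ that
contains $\partial f\cap P_i$. Choose $f$ so that $S(f)$ is as short as possible.
If $S(f)\subseteq\partial f$, then $f$ is eligible.

Otherwise some edge~$e$ of~$S(f)$ is not on~$\partial f$. Let $Q$ be the shortest
subpath of~$P_i$ that contains~$e$ and has both ends on~$\partial f$. Then $Q$
contains no edge of~$\partial f$, so it is a proper subpath of~$S(f)$. A curve
through~$f$ between the ends of~$Q$ cuts the exterior of $P_i+st$ into two regions.
One is bounded by the curve and~$Q$. The other has~$st$ on its boundary and
therefore contains the outer face of~$H$. The unprocessed face~$g$ at~$e$ differs
from~$f$, so it lies in the first region. Hence $g$ is an inner face with
$S(g)\subseteq Q$, contrary to the choice of~$f$.
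\end{proof}

A chord brings no new vertex, so it has to inherit its credit. The next lemma
provides that credit, and it is the only place where we use the leftmost rule.

\begin{lemma}\label{lem:chord}
If the ear of~$f_j$ is a chord, then the base of~$f_j$ has at least two edges, and
the rightmost of them is not leading.
\end{lemma}

\begin{proof}
The base has at least two edges because $H$ is simple. In particular, it does not
contain~$st$. Suppose that its rightmost edge~$xy$, with $x$ left of~$y$, is
leading. Then there is an $i<j$ such that the ear of~$f_i$ starts with~$xy$ and
$y\notin H_{i-1}$. The edge~$xy$ belongs to all of $P_i,\dots,P_{j-1}$. Let $Q$ be
the part of~$P_{i-1}$ from $s$ to~$x$.

Let $h>i$ be the smallest index such that the base of~$f_h$ contains an edge to the
left of~$x$. As $j$ is such an index, we have $h\le j$. By minimality, $P_{h-1}$
still starts with~$Q$, followed by~$xy$. If $h<j$, the base of~$f_h$ avoids the
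edge~$xy$ and so is a subpath of~$Q$. If $h=j$, it is a subpath of~$Q$ followed
by~$xy$. Now $H_{i-1}$ is a subgraph of~$H_{h-1}$ that contains~$Q$ but not~$y$.
In both cases, therefore, $\partial f_h\cap H_{i-1}$ is a subpath of~$Q$ with at
least one edge. So $f_h$ was eligible for~$H_{i-1}$ and lay to the left of~$f_i$, a
contradiction.
\end{proof}

\section{Inserting a face}\label{sec:insert}

\begin{lemma}\label{lem:insert}
If $i<r$ and there is a valid diagram~$D_i$, then there is a valid
diagram~$D_{i+1}$.
\end{lemma}

\begin{proof}
Let $f=f_{i+1}$ have base $w_0,\dots,w_\ell$ and ear $u_0,u_1,\dots,u_k,w_\ell$,
where $u_0=w_0$, $\ell\ge1$, and $k\ge0$. We proceed as follows; see
Figure~\ref{fig:insert}.
\begin{enumerate}
\item Place new points $u_1,\dots,u_k,v_f,c$, in this order, immediately to the
right of~$w_0$.
\item If $w_0w_1$ is a mountain, \emph{push it down}: redraw it as a down-up biarc
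that crosses the spine at~$c$. Otherwise discard~$c$.
\item Draw $u_0u_1,\dots,u_{k-1}u_k$ and $u_0v_f,\dots,u_kv_f$ as pockets.
\item Draw $v_fw_1,\dots,v_fw_\ell$ and $u_kw_\ell$ as mountains.
\end{enumerate}
Call a halfcircle \emph{old} if it is kept from~$D_i$, and \emph{new} otherwise.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.68]
  \draw[gray,dotted] (-.5,0)--(8.5,0);
  \uparc[very thick]{0}{5}
  \downarc[very thick]{5}{6.5}
  \uparc[very thick]{6.5}{8}
  \foreach \x in {0,5,6.5,8} \fill (\x,0) circle (3pt);
  \node[below] at (0,0) {$w_0$};
  \node[below left] at (5,0) {$w_1$};
  \node[below right] at (6.4,0) {$w_2$};
  \node[below right] at (7.8,0) {$w_3$};
  \draw[->,thick] (9.2,.8)--(10.2,.8);
  \begin{scope}[xshift=11.5cm]
    \draw[gray,dotted] (-.5,0)--(8.5,0);
    \downarc[red]{0}{4}\uparc[red]{4}{5}
    \downarc{5}{6.5}\uparc{6.5}{8}
    \downarc[blue]{0}{3}\downarc[blue]{1}{3}\downarc[blue]{2}{3}
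    \uparc[blue]{3}{5}\uparc[blue]{3}{6.5}\uparc[blue]{3}{8}
    \downarc[very thick]{0}{1}\downarc[very thick]{1}{2}
    \uparc[very thick]{2}{8}
    \foreach \x in {0,1,2,5,6.5,8} \fill (\x,0) circle (3pt);
    \fill[blue] (3,0) circle (3pt);
    \node[above] at (0,0) {$w_0$};
    \node[above] at (.9,0) {$u_1$};
    \node[above] at (1.65,0) {$u_2$};
    \node[above] at (2.6,0) {$v_f$};
    \node[above left] at (4.1,0) {$c$};
    \node[below left] at (5.2,0) {$w_1$};
    \node[below right] at (6.4,0) {$w_2$};
    \node[below right] at (7.8,0) {$w_3$};
  \end{scope}
\end{tikzpicture}
\caption{Inserting a face with $\ell=3$ and $k=2$. The contour is bold, the edges
at~$v_f$ are blue, and the edge that is pushed down is red.}
\label{fig:insert}
\end{figure}

\emph{Planarity.} The new lower halfcircles span only new points, so they cross no
old one. Nor do they cross each other: the pockets $u_{j-1}u_j$ span nothing, the
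pockets $u_jv_f$ share an end, and $w_0c$ (if present) encloses all of these.

By~\ref{i:free}, an old upper halfcircle spans no vertex of~$P_i$. Its left end is
not~$w_0$ either, because the only candidate is the edge~$w_0w_1$, which is no
longer a mountain. Hence it spans no new point. Each end of a new upper halfcircle
is a new point or a vertex of~$P_i$, so no new upper halfcircle crosses an old one.
Finally, the new upper halfcircles $cw_1$ (if present),
$v_fw_1,\dots,v_fw_\ell$, $u_kw_\ell$ are nested in this order.

\emph{The contour.} Invariants \ref{i:order} and~\ref{i:proper} hold by
construction. For~\ref{i:free}, we have just seen that no old upper halfcircle
spans a vertex of~$P_{i+1}$. If its left end is on~$P_{i+1}$, then this end is a
vertex of~$P_i$ other than $w_0,\dots,w_{\ell-1}$. So the halfcircle is an edge
of~$P_i$ outside the base, and thus an edge of~$P_{i+1}$. The new upper halfcircles
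lie between the consecutive vertices $u_k$ and~$w_\ell$ of~$P_{i+1}$, and only the
contour edge $u_kw_\ell$ has its left end on~$P_{i+1}$.

\emph{Credits.} If $w_0w_1$ is pushed down, then it is not leading
by~\ref{i:proper}. So it already holds a credit, which it keeps. If $k\ge1$, the
$k$ vertices $u_1,\dots,u_k$ pay for the $k$ non-leading edges of the ear. If
$k=0$, then by Lemma~\ref{lem:chord} the edge $w_{\ell-1}w_\ell$ is not leading and
differs from~$w_0w_1$. It leaves the contour as a proper arc, so we move its credit
to the chord. This establishes~\ref{i:credit}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Drawing $st$ as a pocket gives a valid diagram~$D_0$. By Lemmas~\ref{lem:exists}
and~\ref{lem:insert} we reach a valid diagram~$D_r$, where $H_r=H$ and $P_r+st$ is
the outer cycle. Place the vertex of the outer face to the right of~$t$ and join it
to all vertices of~$P_r$ by mountains. By~\ref{i:free} this creates no crossing.

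In total $m-2$ credits are supplied. The edge of~$P_r$ at~$t$ is the rightmost edge
of an ear, so it is not leading. It is thus a proper arc that holds a credit.
By~\ref{i:credit} there are at most $m-3$ biarcs.
\end{proof}

\section{Kleetopes and planar 3-trees}\label{sec:classes}

The two bounds of~\cite{CFHK} for special classes follow as well. A \emph{planar
$3$-tree} arises from a triangle by repeatedly placing a vertex into a face and
joining it to the three corners. Coloring the vertices in this order uses at most
four colors. So for planar $3$-trees on $n\ge4$ vertices, Theorem~\ref{thm:indep}
gives $\lfloor3n/4\rfloor-3\le\lfloor 3(n-3)/4\rfloor$ biarcs without the Four
Color Theorem.

A \emph{Kleetope} is a graph~$T^+$, where $T$ is a triangulation. Here
Lemma~\ref{lem:main} exceeds the lower bound of~\cite{CHKTW} by one biarc, which we
can save by finishing differently.

\begin{theorem}[\cite{CFHK}]\label{thm:klee}
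Every Kleetope on $n\ge8$ vertices has a plane arc diagram with at most $(n-8)/3$
biarcs, all of which are down-up.
\end{theorem}

\begin{proof}
Let $T$ have $m\ge4$ vertices, so that $n=3m-4$. Delete an outer vertex~$z$ and
compute~$D_r$ for the biconnected graph $H=T-z$, using $m-3$ credits. Write
$P_r=p_0,\dots,p_q$. It remains to draw~$z$, the vertices~$y_j$ of the faces
$p_{j-1}p_jz$ for $1\le j\le q$, and the vertex~$y_0$ of the face~$stz$.

For $1\le j<q$, place $y_j$ immediately to the right of~$p_{j-1}$. If $p_{j-1}p_j$
is a mountain, push it down so that it crosses the spine just after~$y_j$; its
credit pays for this. Place $y_q,z,y_0$, in this order, to the right of~$t$. Draw
$tz$ and the three edges at~$y_0$ as pockets, and all other missing edges as
mountains.

As in Lemma~\ref{lem:insert}, no old upper halfcircle spans an end of a new one.
Each new upper halfcircle that does not end at~$z$ lies between two consecutive
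members of the sequence $p_0,y_1,p_1,\dots,p_{q-1},y_q,z$, and those in the same gap
share an end. The mountains at~$z$ start at members of this sequence. So there is
no crossing above the spine. Below it, the new halves of biarcs span only the
vertices~$y_j$ with $1\le j<q$, which have no pockets, and the four new pockets are
harmless by~\ref{i:order}. The credit on $p_{q-1}t$ is not used, so there are at
most $m-4=(n-8)/3$ biarcs.
\end{proof}

\section{Conclusions}

With one insertion rule and one credit per vertex, we can draw a biconnected plane
graph together with an extra vertex in each face. This gives the bound
of~\cite{CFHK} and improves its leading constant from $4/5$ to~$3/4$.
Theorem~\ref{thm:indep} alone cannot go further, because a triangulation whose
vertex set can be partitioned into copies of~$K_4$ has no independent set larger
than~$n/4$. The best possible constant lies between $1/3$ and~$3/4$, and we leave
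its determination open.

\end{document}
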